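\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,latexsym,theorem}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\DD}{\mathsf{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bA}{{\boldsymbol{A}}}
\newcommand{\bb}{{\boldsymbol{b}}}
\newcommand{\bG}{{\boldsymbol{G}}}
\newcommand{\bI}{{\boldsymbol{I}}}
\newcommand{\bJ}{{\boldsymbol{J}}}
\newcommand{\bM}{{\boldsymbol{M}}}
\newcommand{\bQ}{{\boldsymbol{Q}}}
\newcommand{\bR}{{\boldsymbol{R}}}
\newcommand{\bu}{{\boldsymbol{u}}}
\newcommand{\bv}{{\boldsymbol{v}}}
\newcommand{\bw}{{\boldsymbol{w}}}
\newcommand{\bW}{{\boldsymbol{W}}}
\newcommand{\bx}{{\boldsymbol{x}}}
\newcommand{\bX}{{\boldsymbol{X}}}
\newcommand{\bY}{{\boldsymbol{Y}}}
\newcommand{\bz}{{\boldsymbol{z}}}
\newcommand{\bZ}{{\boldsymbol{Z}}}
\newcommand{\bxi}{{\boldsymbol{\xi}}}
\newcommand{\bbeta}{{\boldsymbol{\beta}}}
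\newcommand{\Beta}{{\boldsymbol{\eta}}}
\newcommand{\btheta}{{\boldsymbol{\theta}}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}
\newcommand{\bphi}{{\boldsymbol{\varphi}}}
\newcommand{\bPi}{{\boldsymbol{\Pi}}}
\newcommand{\bvare}{{\boldsymbol{\varepsilon}}}
\newcommand{\bzero}{{\boldsymbol{0}}}
\newcommand{\bone}{{\boldsymbol{1}}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\bcX}{\boldsymbol{\cX}}
\newcommand{\bcY}{\boldsymbol{\cY}}
\newcommand{\bcZ}{\boldsymbol{\cZ}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\EE}{\operatorname{\mathbb{E}}}
\newcommand{\PP}{\operatorname{\mathbb{P}}}
\newcommand{\OO}{\operatorname{O}}
\newcommand{\oo}{\operatorname{o}}
\newcommand{\var}{\operatorname{Var}}
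\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\stoch}{\stackrel{\PP}{\longrightarrow}}
\newcommand{\distr}{\stackrel{\mathcal D}{\longrightarrow}}
\newcommand{\distrf}{\stackrel{{\mathcal D}_f}{\longrightarrow}}
\newcommand{\distre}{\stackrel{\mathcal D}{=}}
\newcommand{\ns}{{\lfloor ns\rfloor}}
\newcommand{\nt}{{\lfloor nt\rfloor}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\proofend}{\hfill\mbox{$\Box$}}

\numberwithin{equation}{section}
\theoremstyle{change} \theorembodyfont{\em}
\newtheorem{Lem}{Lemma.}[section]
\newtheorem{Thm}[Lem]{Theorem.}
\newtheorem{Pro}[Lem]{Proposition.}
\newtheorem{Cor}[Lem]{Corollary.}
\theorembodyfont{\rm}
\newtheorem{Rem}[Lem]{Remark.}

\begin{document}

\begin{center}
 {\bfseries\Large Asymptotic behaviour of critical multi-type\\[2mm]
 Galton-Watson processes with immigration:\\[2mm]
 necessary and sufficient conditions}
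\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\renewcommand{\thefootnote}{}
\footnote{\textit{2020 Mathematics Subject Classifications\/}: 60J80, 60F17.}
\footnote{\textit{Key words and phrases\/}: decomposable branching process, immigration, functional limit theorem, squared Bessel process, stable branching mechanism, asymptotic independence.}

\begin{abstract}
We consider a critical Galton-Watson process with immigration having finitely many types, finite means and an arbitrary offspring mean matrix. We find necessary and sufficient conditions for the process, with each type scaled by the order of its mean, to have a non-vanishing limit, both in the sense of finite dimensional distributions and in the Skorokhod space. The growing types converge to a linear image of a continuous state branching process with immigration, in which a critical class whose mean has order $n^d$ has branching mechanism $cs^{1+1/d}$ with some $c\geq0$. The remaining types converge to an independent i.i.d.\ process. We determine exactly when the limit reduces to squared Bessel processes and their iterated integrals. For two types we prove a conjecture of Barczy, Bezd\'any and Pap, and replace their second and fourth order moment assumptions by optimal ones.
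\end{abstract}

\section{Introduction}

Functional limit theorems for critical Galton-Watson processes with immigration (GWI processes) have been proved for several classes of offspring mean matrices. For a single type and finite second moments, Wei and Winnicki \cite{WW} showed that $(n^{-1}X_\nt)_{t\geq0}$ converges to a squared Bessel process. Isp\'any and Pap \cite{IspPap} extended this to primitive mean matrices, and Danka and Pap \cite{DanPap} to irreducible ones, where each cyclic subclass contributes its own squared Bessel process.

If the mean matrix is reducible, different types may grow at different rates. Foster and Ney \cite{FosNey} found the limit of the one-dimensional distributions for a chain of critical primitive classes with finite offspring variances. Barczy, Bezd\'any and Pap \cite{BBP} proved functional limit theorems for all critical decomposable processes with two types, under second or fourth order moment assumptions. When one of the two types is subcritical, they obtained the limits of the coordinates separately. They conjectured joint convergence to independent limits in one such case, and left joint convergence open in the other. Barczy and Bezd\'any treated triangular mean matrices with diagonal entries $1$, first for three types \cite{BB3}, and recently for any number of types under second order moment assumptions \cite{BBp}. The last paper is the closest to ours. Its limits are independent squared Bessel processes and linear combinations of their iterated integrals.

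Here we allow every mean matrix of spectral radius $1$. Its classes may be critical or subcritical, they may be periodic, and they may be connected in any way. We assume only that the means are finite, and we characterize convergence. Call the largest number of critical classes on a path ending at a type its \emph{level}, and divide the number of individuals of a type of level $d$ by $n^d$. The results are as follows.
\begin{itemize}
\item The scaled population has a non-vanishing limit in distribution if and only if reproduction inside each critical class of level $1$ has finite variance, and reproduction inside each critical class of level $d\geq2$ has a weighted tail of the form $(\tau+\oo(1))x^{-1-1/d}$ with $\tau\geq0$. In that case all finite dimensional distributions converge, and the types of level $0$ are asymptotically independent of the others (Theorem \ref{main_1}).
\item One further tail condition is necessary and sufficient for convergence in the Skorokhod space (Theorem \ref{main_2}).
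\item Given the variance condition, convergence in the Skorokhod space to squared Bessel processes and their iterated integrals holds if and only if the offspring tails within each level $d\geq1$ are $\oo(x^{-1-1/d})$ (Corollary \ref{Cor_Bessel}).
\end{itemize}
If some $\tau$ is positive, the limit has stable branching, which does not occur in the papers above. We do not study the other normalizations that may be appropriate when our conditions fail.

For two types without immigration, infinite variances were studied by Zubkov \cite{Zub}, Vatutin and Sagitov \cite{VatSag}, and Smadi and Vatutin \cite{SmaVat}. Our exponent $3/2$ at level $2$ agrees with the boundary between their regimes when the parent type has finite variance. The use of Laplace transforms to obtain continuous state branching processes with immigration (CBI processes) as limits goes back to Kawazu and Watanabe \cite{KawWat}; see also Li \cite{Li}. We combine it with a perturbed test function, a standard device in averaging problems (see, e.g., Ethier and Kurtz \cite{EthKur}). The test function is chosen so that all error terms can be bounded by first moments.

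Section \ref{Sec_model} introduces the model and Section \ref{Sec_results} states the results. Section \ref{Sec_comp} compares them with \cite{BBP} and \cite{BBp}. Section \ref{Sec_prel} contains two decompositions and the main Laplace transform estimate, and the proofs are completed in Sections \ref{Sec_proof1} and \ref{Sec_proof2}. Three appendices deal with the mean matrix, the limiting differential equation and tail estimates.

\section{Multi-type Galton-Watson processes with immigration}\label{Sec_model}

We write $\ZZ_+=\{0,1,\ldots\}$, $\NN=\{1,2,\ldots\}$ and $\RR_+=[0,\infty)$. The symbol $\|\cdot\|$ stands for the $\ell_1$-norm and the induced matrix norm, and $\ip{\cdot}{\cdot}$ for the usual inner product. The vector $\bx|_B$ agrees with $\bx$ on the index set $B$ and is zero elsewhere. The space $\DD(\RR_+,\RR^p)$ of c\`adl\`ag functions carries the Skorokhod $J_1$ topology. Weak convergence is denoted by $\distr$, and convergence of finite dimensional distributions by $\distrf$. The constants $c<\infty$ and $q\in(0,1)$ may change from line to line and do not depend on $n$ or $k$.

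A $p$-type GWI process starting from zero is given by
\begin{equation}\label{GWI}
 \bX_0=\bzero,\qquad
 \bX_k=\sum_{i=1}^p\sum_{m=1}^{X_{k-1,i}}\bxi_{k,m,i}+\bvare_k,\qquad k\in\NN.
\end{equation}
Here the $\ZZ_+^p$-valued random vectors $\bxi_{k,m,i}$ and $\bvare_k$ are all independent, $\bxi_{k,m,i}$ is distributed as $\bxi_i=(\xi_{i,j})_{j=1}^p$, and $\bvare_k$ as $\bvare$. Thus $\xi_{i,j}$ is the number of type $j$ children of a type $i$ individual. Put $\cF_k:=\sigma(\bX_0,\ldots,\bX_k)$. The offspring mean matrix $\bA$ has entries $a_{j,i}:=\EE(\xi_{i,j})$, and $\bb:=\EE(\bvare)$. We draw an arrow from $i$ to $j$ if $a_{j,i}>0$. Paths follow arrows and may have length zero. Throughout the paper we assume:
\begin{itemize}
\item[(H)] $\bA$ and $\bb$ are finite, every type can be reached from a type $i$ with $b_i>0$, and the spectral radius of $\bA$ is $1$.
\end{itemize}
The second requirement is only a convention, since types that violate it never occur and can be deleted at the outset.

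A \emph{class} is a strongly connected component $C$ of the graph of arrows. It is \emph{critical} if the corresponding diagonal block $\bA_C$ has spectral radius $1$. The \emph{level} $d(i)$ is the largest number of critical classes met by a path ending at $i$. All types in a class $C$ have the same level $d(C)$. Levels have the following properties.
\begin{itemize}
\item[(L1)] The level does not decrease along arrows.
\item[(L2)] If $C$ is critical and $i\notin C$ has an arrow into $C$, then $d(i)<d(C)$. If $d(C)\geq2$, then some such $i$ has level $d(C)-1$.
\item[(L3)] Every type of level $d\geq1$ can be reached from a critical class of level $d$.
\end{itemize}
Indeed, (L1) and the first part of (L2) follow by extending a path by one arrow; in (L2) a path ending at $i$ cannot meet $C$. For the other two claims take a path attaining the level, and consider its last type before $C$, respectively its last critical class.

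Let $\bx^{[d]}:=\bx|_{\{i:d(i)=d\}}$ and $\bx^{[<d]}:=\bx|_{\{i:d(i)<d\}}$. Let $\bA_d$ be the $p\times p$ matrix that keeps the entries $a_{j,i}$ with $d(i)=d(j)=d$ and is zero elsewhere. The process $(\bX_k^{[0]})_{k\in\ZZ_+}$ is a subcritical GWI process, identically zero if no type has level $0$. We denote its limiting distribution by $\mu$ (see \eqref{Zinfty}). This is its stationary distribution, and its mean is $\bz:=(\bI_p-\bA_0)^{-1}\bb^{[0]}$.

A critical class $C$ has a period $r_C$ and cyclic subclasses $C_h$, indexed modulo $r_C$, such that arrows inside $C$ lead from $C_h$ to $C_{h+1}$. Let $\bu_C$ and $\bv_C$ be positive right and left eigenvectors of $\bA_C$ for the eigenvalue $1$, extended by zeros to vectors in $\RR^p$, with $\ip{\bu_C}{\bv_C}=1$. Let $r$ be the least common multiple of the periods $r_C$. For $d\geq1$ the limit
\[
 \bPi_d:=\lim_{m\to\infty}\bA_d^{mr}
\]
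exists by Lemma \ref{Lem_matrix}. Introduce the index sets
\[
 \cI_d:=\{(C,h): C\text{ critical},\ d(C)=d,\ 0\leq h<r_C\},\qquad \cI:=\bigcup_{d\geq1}\cI_d .
\]
For $\alpha=(C,h)\in\cI_d$ and $k\in\ZZ$ put $d(\alpha):=d$ and
\[
 \bv_{\alpha,k}:=\bv_C|_{C_{h+k}},\qquad
 \bu_{\alpha,k}:=r_C\,\bPi_d\bigl(\bu_C|_{C_{h+k}}\bigr).
\]
These vectors are non-negative, supported on level $d$, and $r$-periodic in $k$. If $r=1$, then $\cI$ is just the set of critical classes and nothing depends on $k$.

\section{Convergence of random step processes}\label{Sec_results}

We shall use the following three conditions.
\begin{itemize}
\item[(V)] $\EE(\xi_{i,j}^2)<\infty$ whenever $i$ and $j$ belong to the same critical class of level $1$.
\item[(T)] For every critical class $C$ of level $d\geq2$, there is a finite limit
\[
 \tau_C:=\lim_{x\to\infty}x^{1+1/d}\sum_{i\in C}u_{C,i}\PP\bigl(\ip{\bv_C}{\bxi_i}>x\bigr).
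\]
\item[(U)] For every type $i$ of level $d\geq1$,
\[
 \lim_{x\to\infty}x^{1+1/d}\PP\bigl(\|(\bI_p-\bPi_d)\bxi_i^{[d]}\|>x\bigr)=0.
\]
\end{itemize}
If the offspring distributions have finite second moments, then all three hold and $\tau_C=0$. None of them involves the immigration, the individuals of level $0$, or children whose level exceeds that of their parent.

We now describe the limit. For a critical class $C$ of level $d$ let
\begin{equation}\label{Psi}
 \Psi_C(s):=c_Cs^{1+1/d},\qquad
 c_C:=\begin{cases}
 \frac12\sum_{i\in C}u_{C,i}\var\bigl(\ip{\bv_C}{\bxi_i}\bigr)&\text{if }d=1,\\[1mm]
 d\,\Gamma(1-1/d)\,\tau_C&\text{if }d\geq2.
 \end{cases}
\end{equation}
Put $\beta_\alpha:=r_C^{-1}\ip{\bv_C}{\bb+\bA\bz}$ for $\alpha=(C,h)\in\cI_1$, and $\beta_\alpha:=0$ for the other $\alpha\in\cI$. For $\alpha,\gamma\in\cI$ put
\[
 \kappa_{\alpha,\gamma}:=\frac1r\sum_{k=1}^r\kappa_{\alpha,\gamma,k},\qquad
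 \kappa_{\alpha,\gamma,k}:=\begin{cases}
 \ip{\bv_{\alpha,k}}{\bA\bu_{\gamma,k-1}}&\text{if }d(\alpha)=d(\gamma)+1,\\
 0&\text{otherwise.}\end{cases}
\]
For $\btheta\in\RR_+^\cI$ let $\bw(t,\btheta)\in\RR_+^\cI$, $t\in\RR_+$, be the solution of
\begin{equation}\label{ODE}
 \partial_tw_\gamma=\sum_{\alpha\in\cI}\kappa_{\alpha,\gamma}w_\alpha-\Psi_C(w_\gamma),\quad\gamma=(C,h)\in\cI,
 \qquad \bw(0,\btheta)=\btheta .
\end{equation}
There is a conservative Feller process $(\bcY_t)_{t\in\RR_+}$ on $\RR_+^\cI$ with c\`adl\`ag paths, $\bcY_0=\bzero$, and
\begin{equation}\label{CBI}
 \EE\bigl(\ee^{-\ip{\btheta}{\bcY_{s+t}}}\,\big|\,\bcY_s\bigr)
 =\exp\Bigl\{-\ip{\bw(t,\btheta)}{\bcY_s}-\int_0^t\ip{\bbeta}{\bw(y,\btheta)}\,\dd y\Bigr\}.
\end{equation}
It is a multi-type CBI process; see Duffie et al.\ \cite[Theorem 2.7]{DFS} and Barczy et al.\ \cite[Theorem 2.4]{BLP}. These theorems apply because, for $d\geq2$, the function $s^{1+1/d}$ is a constant multiple of $\int_0^\infty(\ee^{-sx}-1+sx)x^{-2-1/d}\,\dd x$. Let $(\bcZ_t)_{t>0}$ be a family of i.i.d.\ random vectors with distribution $\mu$, \emph{independent} of $\bcY$.

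For $n\in\NN$, $k\in\ZZ_+$, $t\in\RR_+$ and $\ell\in\{0,\ldots,r-1\}$ define
\begin{gather*}
 \bY^{(n)}_k:=\bigl(n^{-d(\alpha)}\ip{\bv_{\alpha,k}}{\bX_k}\bigr)_{\alpha\in\cI},\qquad
 \bcY^{(n)}_t:=\bY^{(n)}_\nt,\qquad
 \bcZ^{(n)}_t:=\bX^{[0]}_\nt,\\
 \bcX^{(n,\ell)}_t:=\sum_{d\geq1}n^{-d}\bX^{[d]}_{r\lfloor nt/r\rfloor+\ell},\qquad
 \bcX^{(\ell)}_t:=\sum_{\alpha\in\cI}\cY_{t,\alpha}\bu_{\alpha,\ell},\qquad
 \widehat\bX_n:=\sum_{d\geq1}n^{-d}\bX_n^{[d]}.
\end{gather*}
As in \cite{DanPap}, we follow the residue classes of time modulo $r$ separately. If $r=1$, the coordinates of positive level of $\bcX^{(n,0)}_t$ are simply $n^{-d(i)}X_{\nt,i}$. We call an $\RR^p$-valued random vector or process \emph{non-vanishing} if none of its coordinates of positive level is almost surely identically zero.

\begin{Thm}\label{main_1}
Suppose \textup{(H)}. The following statements are equivalent.
\begin{itemize}
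\item[\textup{(a)}] $\widehat\bX_n$ converges in distribution to a non-vanishing random vector as $n\to\infty$.
\item[\textup{(b)}] Conditions \textup{(V)} and \textup{(T)} hold.
\end{itemize}
In this case $\bcY^{(n)}\distr\bcY$ in $\DD(\RR_+,\RR^\cI)$, and
\begin{equation}\label{conv_fdd}
 \bigl(\bcZ^{(n)}_t,\bcX^{(n,0)}_t,\ldots,\bcX^{(n,r-1)}_t\bigr)_{t>0}
 \distrf\bigl(\bcZ_t,\bcX^{(0)}_t,\ldots,\bcX^{(r-1)}_t\bigr)_{t>0}
 \qquad\text{as }n\to\infty.
\end{equation}
\end{Thm}

\begin{Thm}\label{main_2}
Suppose \textup{(H)}. The following statements are equivalent.
\begin{itemize}
\item[\textup{(a)}] For each $\ell$, the processes $\bcX^{(n,\ell)}$ converge weakly in $\DD(\RR_+,\RR^p)$ to a non-vanishing process as $n\to\infty$.
\item[\textup{(b)}] Conditions \textup{(V)}, \textup{(T)} and \textup{(U)} hold.
\end{itemize}
In this case, for all $0<t_1<\dots<t_m$,
\begin{equation}\label{conv_D}
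 \bigl(\bcZ^{(n)}_{t_1},\ldots,\bcZ^{(n)}_{t_m},\bcX^{(n,0)},\ldots,\bcX^{(n,r-1)}\bigr)
 \distr\bigl(\bcZ_{t_1},\ldots,\bcZ_{t_m},\bcX^{(0)},\ldots,\bcX^{(r-1)}\bigr)
\end{equation}
in the product space $(\RR^p)^m\times\DD(\RR_+,\RR^p)^r$.
\end{Thm}

The next result gives the exact range of validity of limits of the kind found in \cite{BB3,BBp,BBP}.

\begin{Cor}\label{Cor_Bessel}
Suppose \textup{(H)} and \textup{(V)}. Let $\bcY^\circ$ be the pathwise unique strong solution of
\begin{equation}\label{SDE}
 \begin{cases}
 \dd\cY^\circ_{t,\alpha}=\beta_\alpha\,\dd t+\sqrt{2c_C(\cY^\circ_{t,\alpha})^+}\,\dd\cW_{t,\alpha},&\alpha=(C,h)\in\cI_1,\\[1mm]
 \dd\cY^\circ_{t,\alpha}=\sum_{\gamma\in\cI}\kappa_{\alpha,\gamma}\cY^\circ_{t,\gamma}\,\dd t,&\alpha\in\cI\setminus\cI_1,
 \end{cases}
\end{equation}
with $\bcY^\circ_0=\bzero$, driven by independent standard Wiener processes. Then $\bcX^{(n,\ell)}$ converges weakly in $\DD(\RR_+,\RR^p)$ to $(\sum_\alpha\cY^\circ_{t,\alpha}\bu_{\alpha,\ell})_{t\in\RR_+}$ for each $\ell$ if and only if
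\begin{equation}\label{light}
 \lim_{x\to\infty}x^{1+1/d}\PP(\xi_{i,j}>x)=0\qquad\text{whenever }d(i)=d(j)=d\geq1.
\end{equation}
In this case \eqref{conv_D} holds with $\bcY=\bcY^\circ$.
\end{Cor}

\begin{Rem}
The normalizing factor $n^{d(i)}$ is the exact order of $\EE(X_{n,i})$. The upper bound is Lemma \ref{Lem_mean}. The lower bound follows from Fatou's lemma and Theorem \ref{main_1}, applied to a process with the same $\bA$ and $\bb$ and bounded offspring numbers.
\proofend
\end{Rem}

\section{Comparison with the results of Barczy, Bezd\'any and Pap}\label{Sec_comp}

Let $p=2$ and $a_{1,2}=0$, and suppose that both types occur. The table lists the five cases of \cite{BBP}. The fourth column gives the order of the moments assumed there for all offspring and immigration variables. The last column spells out (V) and \eqref{light}. Apart from these conditions we need only finite means.
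\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|l|c|c|l|}
\hline
 &mean matrix&levels&\cite{BBP}&optimal condition\\ \hline
(1)&$a_{1,1}=a_{2,2}=1$, $a_{2,1}=0$&$1,1$&4&$\EE(\xi_{1,1}^2)<\infty$, $\EE(\xi_{2,2}^2)<\infty$\\ \hline
(2)&$a_{1,1}=a_{2,2}=1$, $a_{2,1}>0$&$1,2$&2&$\EE(\xi_{1,1}^2)<\infty$, $\PP(\xi_{2,2}>x)=\oo(x^{-3/2})$\\ \hline
(3)&$a_{1,1}=1>a_{2,2}$, $a_{2,1}=0$&$1,0$&2&$\EE(\xi_{1,1}^2)<\infty$\\ \hline
(4)&$a_{1,1}=1>a_{2,2}$, $a_{2,1}>0$&$1,1$&4&$\EE(\xi_{1,1}^2)<\infty$, $\max_i\PP(\xi_{i,2}>x)=\oo(x^{-2})$\\ \hline
(5)&$a_{1,1}<1=a_{2,2}$&$0,1$&4&$\EE(\xi_{2,2}^2)<\infty$\\ \hline
\end{tabular}
\end{center}
Taking coordinate vectors for $\bu_C$ and $\bv_C$, we recover the limits of \cite{BBP}. For instance, the only non-zero $\kappa_{\alpha,\gamma}$ in case (2) is $a_{2,1}$; in case (4) we have $\bu_{\alpha,0}=(1,a_{2,1}/(1-a_{2,2}))^\top$; and in case (5) we have $\beta_\alpha=b_2+a_{2,1}b_1/(1-a_{1,1})$.

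In cases (3) and (5), respectively, \eqref{conv_fdd} reads
\[
 (n^{-1}X_{\nt,1},X_{\nt,2})_{t>0}\distrf(\cY_t,\cZ_{t,2})_{t>0},\qquad
 (X_{\nt,1},n^{-1}X_{\nt,2})_{t>0}\distrf(\cZ_{t,1},\cY_t)_{t>0},
\]
where the squared Bessel process $\cY$ is independent of the i.i.d.\ process. The first statement is the conjecture of \cite{BBP}, and the second answers the question on joint convergence left open there.

Suppose that in case (2) we have $\EE(\xi_{1,1}^2)<\infty$ and $\PP(\xi_{2,2}>x)\sim\tau x^{-3/2}$ with $\tau>0$. Condition (U) is trivially satisfied, so $(n^{-1}X_{\nt,1},n^{-2}X_{\nt,2})_{t\in\RR_+}$ still converges in $\DD(\RR_+,\RR^2)$. The second coordinate of the limit now has branching mechanism $2\sqrt\pi\,\tau s^{3/2}$ and immigration rate $a_{2,1}\cY_{t,1}$.

Finally, let $\bA$ be triangular with diagonal entries $1$, with $p$ arbitrary. Then each type is a critical class, $r=1$, and $\kappa_{i,j}=a_{i,j}$ if $d(i)=d(j)+1$. Corollary \ref{Cor_Bessel} gives the main theorem of \cite{BBp}, with its second order assumptions replaced by (V) and \eqref{light}. (In \cite{BBp} types that never occur are not deleted. This can only increase the normalizing exponents, and the coordinates affected then tend to zero.)

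\section{Preliminaries for the proofs: decompositions and Laplace transforms}\label{Sec_prel}

For $d\geq1$ put $\bQ_{k,d}:=(\bI_p-\bPi_d)\bX_k^{[d]}$. By Lemma \ref{Lem_matrix},
\begin{equation}\label{deco}
 n^{-d}\bX_k^{[d]}=\sum_{\alpha\in\cI_d}Y^{(n)}_{k,\alpha}\bu_{\alpha,k}+n^{-d}\bQ_{k,d}.
\end{equation}
By \eqref{GWI} and (L1), $\bX_k^{[d]}=\bA_d\bX_{k-1}^{[d]}+\bM_{k,d}+\bJ_{k,d}$, where
\[
 \bM_{k,d}:=\sum_{i:\,d(i)=d}\sum_{m=1}^{X_{k-1,i}}\bigl(\bxi_{k,m,i}-\EE(\bxi_i)\bigr)^{[d]},\qquad
 \bJ_{k,d}:=\sum_{i:\,d(i)<d}\sum_{m=1}^{X_{k-1,i}}\bxi_{k,m,i}^{[d]}+\bvare_k^{[d]}.
\]
Iterating this recursion and using Lemma \ref{Lem_matrix}(i), we get
\begin{equation}\label{Qbound}
 \|\bQ_{k,d}\|\leq c\sum_{m=1}^kq^{k-m}\bigl(\|(\bI_p-\bPi_d)\bM_{m,d}\|+\|\bJ_{m,d}\|\bigr).
\end{equation}

\begin{Lem}\label{Lem_Q}
For all $d\geq1$ and $T>0$ we have $\max_{k\leq nT}\EE\|\bQ_{k,d}\|=\oo(n^d)$.
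\end{Lem}

\noindent\textbf{Proof.}
Lemma \ref{Lem_mean} gives $\EE\|\bJ_{k,d}\|=\OO(k^{d-1})$. By the law of large numbers in $L_1$, applied conditionally on $\cF_{k-1}$, for each $\delta>0$ there is $K_\delta<\infty$ with $\EE\|\bM_{k,d}\|\leq\delta\EE\|\bX_{k-1}^{[d]}\|+K_\delta$. Hence $\EE\|\bM_{k,d}\|=\oo(k^d)$, and \eqref{Qbound} applies.
\proofend

\medskip

The second decomposition sorts individuals by the arrival time of their immigrant ancestor. Let $(\bZ_{m,k})_{k\in\ZZ_+}$, $m\in\NN$, be independent Galton-Watson processes without immigration, with the given offspring distributions and with $\bZ_{m,0}\distre\bvare$. The branching property gives
\begin{equation}\label{clans}
 (\bX_k)_{k\in\ZZ_+}\distre\Bigl(\sum_{m=1}^k\bZ_{m,k-m}\Bigr)_{k\in\ZZ_+},\qquad \EE(\bZ_{m,k})=\bA^k\bb .
\end{equation}
For fixed $k$ it follows that $\bX_k\distre\sum_{m=1}^k\bZ_{m,m-1}$. Thus $\bX_k^{[0]}$ is stochastically dominated by, and converges in distribution to,
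\begin{equation}\label{Zinfty}
 \bZ_\infty:=\sum_{m=1}^\infty\bZ^{[0]}_{m,m-1},
\end{equation}
which has distribution $\mu$ and finite mean $\bz$. Moreover, $\EE\|\bZ^{[d]}_{m,m-1}\|=\OO(m^{d-1})$ by Lemma \ref{Lem_mean}, so the last $r$ summands are negligible after scaling. Therefore
\begin{equation}\label{residues}
 \widehat\bX_{mr}\distr\bW\ \text{ as }m\to\infty\qquad\text{implies}\qquad\widehat\bX_n\distr\bW\ \text{ as }n\to\infty.
\end{equation}

We turn to Laplace transforms. For $\blambda\in\RR_+^p$ let
\[
 \varphi_i(\blambda):=-\log\EE\bigl(\ee^{-\ip{\blambda}{\bxi_i}}\bigr),\qquad
 \varphi_0(\blambda):=-\log\EE\bigl(\ee^{-\ip{\blambda}{\bvare}}\bigr),\qquad
 \bR(\blambda):=\bA^\top\blambda-\bphi(\blambda),
\]
where $\bphi=(\varphi_i)_{i=1}^p$. Then
\begin{equation}\label{onestep}
 \EE\bigl(\ee^{-\ip{\blambda}{\bX_k}}\,\big|\,\cF_{k-1}\bigr)=\exp\{-\ip{\bphi(\blambda)}{\bX_{k-1}}-\varphi_0(\blambda)\}.
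\end{equation}
Each coordinate $R_i$ is convex and, by Jensen's inequality, non-negative. Since the means are finite, $R_i$ is continuously differentiable on $\RR_+^p$, with $R_i(\bzero)=0$ and $\nabla R_i(\bzero)=\bzero$. Likewise $0\leq\varphi_0(\blambda)\leq\ip{\bb}{\blambda}$, and $\varphi_0(\blambda)=\ip{\bb}{\blambda}+\oo(\|\blambda\|)$ as $\blambda\to\bzero$. For a critical class $C$ of level $d$ put
\[
 \psi_C(s):=\sum_{i\in C}u_{C,i}R_i(s\bv_C),\qquad\psi_{C,n}(s):=n^{d+1}\psi_C(n^{-d}s),\qquad s\in\RR_+.
\]
Call a family $(\Psi_C)$, indexed by the critical classes, \emph{admissible} if each $\Psi_C:\RR_+\to\RR_+$ is locally Lipschitz and vanishes at $0$. For any such family, \eqref{ODE} has a unique global non-negative solution. The next proposition does not assume that $\Psi_C$ has the form \eqref{Psi}, so it serves for both directions of Theorem \ref{main_1}.

\begin{Pro}\label{Pro_Laplace}
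Suppose that, as $n\to\infty$ along an infinite set $\cN\subset\NN$, each $\psi_{C,n}$ converges pointwise to a finite function $\Psi_C$. Then $(\Psi_C)$ is admissible. If $\bw$ is the corresponding solution of \eqref{ODE}, then, for $0\leq s<t$ and $\btheta\in\RR_+^\cI$,
\[
 \EE\bigl(\ee^{-\ip{\btheta}{\bcY^{(n)}_t}}\,\big|\,\cF_\ns\bigr)
 -\exp\Bigl\{-\ip{\bw(t-s,\btheta)}{\bcY^{(n)}_s}-\int_0^{t-s}\ip{\bbeta}{\bw(y,\btheta)}\,\dd y\Bigr\}
\]
tends to $0$ in $L_1$ along $\cN$.
\end{Pro}

\noindent\textbf{Proof.}
Let $n\in\cN$ and $N:=\nt$. All estimates below are uniform in $k\leq N$.

\emph{Step 1: a discrete version of \eqref{ODE}.} For $\gamma=(C,h)\in\cI_d$ put
\[
 \psi_{\gamma,k,n}(x):=n^{d+1}r_C\sum_{i\in C_{h+k-1}}u_{C,i}R_i(n^{-d}x\bv_C),\qquad x\in\RR_+.
\]
The average of these functions over $r$ consecutive values of $k$ is $\psi_{C,n}$. They are non-negative and convex and vanish at $0$. Hence they are Lipschitz on $[0,K]$ with constant $r\psi_{C,n}(K+1)$, which is bounded along $\cN$. In particular, $\psi_{C,n}\to\Psi_C$ locally uniformly, and $(\Psi_C)$ is admissible.

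Define $\btheta_N:=\btheta$ and, backwards in $k$,
\begin{equation}\label{Euler}
 \theta_{k-1,\gamma}:=\theta_{k,\gamma}+\frac1n\Bigl(\sum_{\alpha\in\cI}\kappa_{\alpha,\gamma,k}\theta_{k,\alpha}-\psi_{\gamma,k,n}(\theta_{k,\gamma})\Bigr).
\end{equation}
As long as the iterates are non-negative, $\|\btheta_{k-1}\|\leq(1+c/n)\|\btheta_k\|$, so their norms are at most $\ee^{ct}\|\btheta\|$. On this range $\psi_{\gamma,k,n}(x)\leq nx$ for large $n$, so non-negativity is preserved. Thus, for large $n$, the $\btheta_k$ are non-negative and bounded, and $\btheta_{k-1}-\btheta_k=\OO(1/n)$. Adding $r$ consecutive steps gives
\[
 \theta_{k-r,\gamma}=\theta_{k,\gamma}+\frac rn\Bigl(\sum_{\alpha\in\cI}\kappa_{\alpha,\gamma}\theta_{k,\alpha}-\Psi_C(\theta_{k,\gamma})\Bigr)+\oo(1/n).
\]
By the discrete Gronwall inequality,
\begin{equation}\label{Euler_conv}
 \max_{k\leq N}\bigl\|\btheta_k-\bw\bigl((N-k)/n,\btheta\bigr)\bigr\|\to0.
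\end{equation}

\emph{Step 2: the test vectors.} For $\alpha\in\cI_1$ we add to $\bv_{\alpha,k}$ a correction on level $0$:
\[
 \widetilde\bv_{\alpha,k}:=\bv_{\alpha,k}+\sum_{m=0}^\infty(\bA_0^\top)^m(\bA^\top\bv_{\alpha,k+m+1})^{[0]}.
\]
This sequence is non-negative and $r$-periodic. We have $\bA^\top\bv_{\alpha,k}=\bv_{\alpha,k-1}+(\bA^\top\bv_{\alpha,k})^{[0]}$, and the average of $\bv_{\alpha,k}$ over a period is $\bv_C/r_C$ for $\alpha=(C,h)$. Consequently,
\begin{equation}\label{corrector}
 \bA^\top\widetilde\bv_{\alpha,k}=\widetilde\bv_{\alpha,k-1},\qquad
 \frac1r\sum_{k=1}^r\ip{\bb}{\widetilde\bv_{\alpha,k}}=\beta_\alpha,\qquad\alpha\in\cI_1.
\end{equation}
For the other $\alpha\in\cI$ let $\widetilde\bv_{\alpha,k}:=\bv_{\alpha,k}$, and set
\[
 \blambda_k:=\sum_{\alpha\in\cI}n^{-d(\alpha)}\theta_{k,\alpha}\widetilde\bv_{\alpha,k}.
\]
Then $\blambda_k^{[0]}=\OO(1/n)$, and $\blambda_k^{[d]}=\OO(n^{-d})$ for $d\geq1$. We claim that
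\begin{equation}\label{defect}
 \EE\bigl|\ip{\bphi(\blambda_k)-\blambda_{k-1}}{\bX_{k-1}}\bigr|=\oo(1/n).
\end{equation}

We estimate the contribution of each level. By \eqref{corrector}, $(\bA^\top\blambda_k-\blambda_{k-1})^{[0]}=\OO(n^{-2})$. Also $\bR(\blambda_k)=\oo(1/n)$ and $\EE\|\bX^{[0]}_{k-1}\|=\OO(1)$. So level $0$ contributes $\oo(1/n)$.

Let $d(i)=d\geq1$. The function $R_i$ does not depend on coordinates of level below $d$, and the coordinates of $\blambda_k$ of level above $d$ are $\OO(n^{-d-1})$. Since $\nabla R_i$ is continuous and vanishes at $\bzero$, we get $R_i(\blambda_k)=R_i(\blambda_k^{[d]})+\oo(n^{-d-1})$. Hence
\[
 (\bphi(\blambda_k)-\blambda_{k-1})^{[d]}=\bG_{k,d}+\oo(n^{-d-1}),
\]
where
\[
 \bG_{k,d}:=n^{-d}\sum_{\gamma\in\cI_d}(\theta_{k,\gamma}-\theta_{k-1,\gamma})\bv_{\gamma,k-1}
 +\bigl(\bA^\top\blambda_k^{[d+1]}\bigr)^{[d]}-\bigl(\bR(\blambda_k^{[d]})\bigr)^{[d]}.
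\]
By (L2), $R_i(\blambda_k^{[d]})=0$ if $i$ lies in no critical class. If $i\in C_{h+k-1}$ with $\gamma=(C,h)\in\cI_d$, then $R_i(\blambda_k^{[d]})=R_i(n^{-d}\theta_{k,\gamma}\bv_C)=\OO(n^{-d-1})$. Thus $\bG_{k,d}=\OO(n^{-d-1})$. Furthermore, for $\gamma\in\cI_d$, Lemma \ref{Lem_matrix}(ii) and \eqref{Euler} give
\[
 n^{d+1}\ip{\bG_{k,d}}{\bu_{\gamma,k-1}}
 =n(\theta_{k,\gamma}-\theta_{k-1,\gamma})+\sum_{\alpha\in\cI}\kappa_{\alpha,\gamma,k}\theta_{k,\alpha}-\psi_{\gamma,k,n}(\theta_{k,\gamma})=0.
\]
By \eqref{deco}, this implies $\ip{\bG_{k,d}}{\bX_{k-1}^{[d]}}=\ip{\bG_{k,d}}{\bQ_{k-1,d}}$. The contribution of level $d$ is therefore at most
\[
 \OO(n^{-d-1})\EE\|\bQ_{k-1,d}\|+\oo(n^{-d-1})\EE\|\bX^{[d]}_{k-1}\|=\oo(1/n),
\]
by Lemmas \ref{Lem_Q} and \ref{Lem_mean}. This proves \eqref{defect}.

\emph{Step 3: summation.} Let $H_k:=\exp\{-\ip{\blambda_k}{\bX_k}-\sum_{m=k+1}^N\varphi_0(\blambda_m)\}$. The function $\ee^{-x}$ is $1$-Lipschitz on $\RR_+$, so \eqref{onestep} and \eqref{defect} give $\EE|\EE(H_k\,|\,\cF_{k-1})-H_{k-1}|=\oo(1/n)$. Summing over $k$, we obtain
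\[
 \EE\bigl|\EE(H_N\,|\,\cF_\ns)-H_\ns\bigr|\to0.
\]
Now $\ip{\blambda_k}{\bX_k}-\ip{\btheta_k}{\bY^{(n)}_k}=\ip{\blambda_k^{[0]}}{\bX_k^{[0]}}$ is $\OO(1/n)$ in $L_1$. Also $\bcY^{(n)}_s$ is bounded in $L_1$, and $\btheta_\ns\to\bw(t-s,\btheta)$. Finally, by \eqref{Euler_conv} and \eqref{corrector},
\[
 \sum_{m=\ns+1}^N\varphi_0(\blambda_m)
 =\frac1n\sum_{m=\ns+1}^N\sum_{\alpha\in\cI_1}\theta_{m,\alpha}\ip{\bb}{\widetilde\bv_{\alpha,m}}+\oo(1)
 \to\int_0^{t-s}\ip{\bbeta}{\bw(y,\btheta)}\,\dd y.
\]
The assertion follows.
\proofend

\section{Proof of Theorem \ref{main_1}}\label{Sec_proof1}

In Steps 1--3 we assume (b), and in Steps 4 and 5 we assume (a).

\medskip

\emph{Step 1: finite dimensional distributions of $\bcY^{(n)}$.} By Lemma \ref{Lem_Tauber}, $\psi_{C,n}$ converges to the function in \eqref{Psi}. Apply Proposition \ref{Pro_Laplace} with $\cN=\NN$ successively to the intervals between finitely many time points, starting with the last. Comparison with \eqref{CBI} shows that the joint Laplace transforms converge, so $\bcY^{(n)}\distrf\bcY$.

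\medskip

\emph{Step 2: tightness.} Let $\pi_n(t)$ be either $\nt$ or $r\lfloor nt/r\rfloor+\ell$ with a fixed $\ell$. We show that the processes $(\bY^{(n)}_{\pi_n(t)})_{t\in\RR_+}$ are tight in $\DD(\RR_+,\RR^\cI)$.

Since $\bA^\top\bv_{\alpha,k}\geq\bv_{\alpha,k-1}$ coordinatewise, each coordinate of $(\bY^{(n)}_k)_{k\in\ZZ_+}$ is a non-negative submartingale. By Doob's inequality and Lemma \ref{Lem_mean},
\begin{equation}\label{Doob}
 \lim_{K\to\infty}\sup_n\PP\Bigl(\max_{k\leq nT}\|\bY^{(n)}_k\|>K\Bigr)=0,\qquad T>0.
\end{equation}
The map $\pi_n$ takes stopping times of $(\cF_{\pi_n(t)})_{t\in\RR_+}$ to stopping times of $(\cF_k)_{k\in\ZZ_+}$. By Aldous' criterion (Jacod and Shiryaev \cite[Theorem VI.4.5]{JacShi}), it remains to show that, for all $T,\epsilon>0$ and $\alpha\in\cI$,
\begin{equation}\label{Aldous}
 \lim_{\delta\downarrow0}\limsup_{n\to\infty}\sup_{S,S'}\PP\bigl(|Y^{(n)}_{S',\alpha}-Y^{(n)}_{S,\alpha}|>\epsilon\bigr)=0,
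\end{equation}
where $S\leq S'\leq\min(S+n\delta,nT)$ are stopping times of $(\cF_k)_{k\in\ZZ_+}$.

Let $\alpha=(C,h)\in\cI_d$ and $f_k:=\exp(-Y^{(n)}_{k,\alpha})$. For $s\in\{1,2\}$ consider the vector $\bphi(sn^{-d}\bv_{\alpha,k})-sn^{-d}\bv_{\alpha,k-1}$. For $i\in C$ its $i$-th coordinate is either $0$ or $-R_i(sn^{-d}\bv_C)=\OO(n^{-d-1})$. For $i\notin C$ it is $0$ if $d(i)\geq d$, and $\OO(n^{-d})$ if $d(i)<d$. Thus \eqref{onestep} yields
\begin{equation}\label{drift}
 \bigl|\EE(f_k^s\,|\,\cF_{k-1})-f_{k-1}^s\bigr|\leq\frac cnU_{k-1},\qquad
 U_k:=1+\sum_{d'\geq0}n^{-d'}\|\bX_k^{[d']}\|.
\end{equation}
Let $\sigma$ be the first $k$ with $\|\bY_k^{(n)}\|>K$, and put $S_1:=\min(S,\sigma)$ and $S_2:=\min(S',\sigma)$. We use the identity
\[
 (f_{S_2}-f_{S_1})^2=(f_{S_2}^2-f_{S_1}^2)-2f_{S_1}(f_{S_2}-f_{S_1}).
\]
Optional stopping and \eqref{drift}, followed by \eqref{deco}, Lemma \ref{Lem_Q} and domination by $\bZ_\infty$, give for every $L>0$
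\[
 \EE\bigl((f_{S_2}-f_{S_1})^2\bigr)\leq\frac cn\EE\Bigl(\sum_{S_1\leq k<S_2}U_k\Bigr)
 \leq c(1+K+L)\delta+c\EE\bigl((\|\bZ_\infty\|-L)^+\bigr)+\oo(1),
\]
uniformly in $S$ and $S'$. On $\{\sigma>nT\}$ we have $|Y^{(n)}_{S',\alpha}-Y^{(n)}_{S,\alpha}|\leq\ee^K|f_{S_2}-f_{S_1}|$. Letting $n\to\infty$, $\delta\downarrow0$, $L\to\infty$ and $K\to\infty$, in this order, and using \eqref{Doob}, we obtain \eqref{Aldous}. Together with Step 1 this gives $\bcY^{(n)}\distr\bcY$.

\medskip

\emph{Step 3: proof of \eqref{conv_fdd} and \textup{(a)}.} The Feller process $\bcY$ has no fixed discontinuities, so $\bcY^{(n)}_{t_n}-\bcY^{(n)}_t\stoch\bzero$ whenever $t_n\to t$. By \eqref{deco} and Lemma \ref{Lem_Q},
\[
 \bcX^{(n,\ell)}_t-\sum_{\alpha\in\cI}\cY^{(n)}_{t,\alpha}\bu_{\alpha,\ell}\stoch\bzero,\qquad t\in\RR_+.
\]
For \eqref{conv_fdd} it is thus enough to prove $(\bcZ^{(n)}_t,\bcY^{(n)}_t)_{t>0}\distrf(\bcZ_t,\bcY_t)_{t>0}$.

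We realize $\bX$ as the sum in \eqref{clans}. Fix $0<t_1<\dots<t_m$ and $L\in\NN$. Put $k_j:=\lfloor nt_j\rfloor$ and $B_j:=\{k_j-L+1,\ldots,k_j\}$. For large $n$ the $B_j$ are disjoint subsets of $\NN$. Let $\bX'$ be obtained from $\bX$ by deleting the families that arrive at times in $B_1\cup\dots\cup B_m$, and let
\[
 \bZ'_j:=\sum_{k\in B_j}\bZ^{[0]}_{k,k_j-k},\qquad j=1,\ldots,m.
\]
Then $\bX',\bZ'_1,\ldots,\bZ'_m$ are independent, and $\bZ'_j\distre\bX_L^{[0]}$. By Lemma \ref{Lem_mean},
\[
 \PP\bigl(\bZ'_j\ne\bX^{[0]}_{k_j}\bigr)\leq cq^L,\qquad
 n^{-d}\EE\bigl\|(\bX_{k_j}-\bX'_{k_j})^{[d]}\bigr\|\leq cmL/n,\qquad d\geq1.
\]
Consequently, for a bounded Lipschitz function $F$ and bounded functions $g_1,\ldots,g_m$,
\[
 \limsup_{n\to\infty}\Bigl|\EE\Bigl(F\bigl((\bcY^{(n)}_{t_j})_{j=1}^m\bigr)\prod_{j=1}^mg_j(\bcZ^{(n)}_{t_j})\Bigr)
 -\EE F\bigl((\bcY_{t_j})_{j=1}^m\bigr)\prod_{j=1}^m\EE g_j(\bX_L^{[0]})\Bigr|\leq cq^L,
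\]
with $c$ independent of $L$. Letting $L\to\infty$ proves \eqref{conv_fdd}.

If $r$ divides $n$, then $\widehat\bX_n=\bcX_1^{(n,0)}$. Hence $\widehat\bX_n\distr\bcX_1^{(0)}$ by \eqref{residues}. By Lemma \ref{Lem_matrix}(iii), each coordinate of positive level of $\bcX_1^{(0)}$ has the form $\ip{\btheta}{\bcY_1}$ with $\btheta\in\RR_+^\cI\setminus\{\bzero\}$. By \eqref{CBI} and Lemma \ref{Lem_ODE}(i), $\EE(\ee^{-\ip{\btheta}{\bcY_1}})<1$. This proves (a).

\medskip

\emph{Step 4: the functions $\psi_{C,n}$ are bounded in $n$.} Suppose now that $\widehat\bX_n\distr\bW$ with $\bW$ non-vanishing. Fix a critical class $C$ of level $d$ and $s>0$, and put $\blambda:=sn^{-d}\bv_C$. The $i$-th coordinate of $\blambda-\bphi(\blambda)$ equals $R_i(\blambda)$ for $i\in C$. For $i\notin C$ it is $0$ if $d(i)\geq d$, and at least $-cn^{-d}$ otherwise. From \eqref{onestep} and $\ee^x\geq1+x$ we get
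\[
 \EE\bigl(\ee^{-\ip{\blambda}{\bX_{k+1}}}\bigr)-\EE\bigl(\ee^{-\ip{\blambda}{\bX_k}}\bigr)
 \geq\sum_{i\in C}R_i(\blambda)\EE\bigl(X_{k,i}\ee^{-\ip{\blambda}{\bX_k}}\bigr)-cn^{-d}\bigl(1+\EE\|\bX_k^{[<d]}\|\bigr).
\]
Sum over $k=1,\ldots,n$ and use Lemma \ref{Lem_mean}. Since $\ip{\blambda}{\bX_k}\leq s\ip{\bv_C}{\widehat\bX_k}$ for these $k$, we obtain
\[
 R_i(\blambda)\sum_{k=1}^nk^d\EE\bigl(\widehat X_{k,i}\ee^{-s\ip{\bv_C}{\widehat\bX_k}}\bigr)\leq c,\qquad i\in C.
\]
The function $\bx\mapsto x_i\ee^{-s\ip{\bv_C}{\bx}}$ is bounded and continuous on $\RR_+^p$. So the expectation tends to $\EE(W_i\ee^{-s\ip{\bv_C}{\bW}})>0$ as $k\to\infty$. It follows that $R_i(\blambda)=\OO(n^{-d-1})$ for $i\in C$, that is, $\sup_n\psi_{C,n}(s)<\infty$.

\medskip

\emph{Step 5: the functions $\psi_{C,n}$ converge.} By Step 4 and convexity, they are Lipschitz on bounded intervals, uniformly in $n$. Every subsequence thus has a further subsequence along which all of them converge, say to $(\Psi_C)$. Let $\bone_C\in\RR_+^\cI$ be the indicator vector of the indices $(C,h)$, $0\leq h<r_C$. Then $\ip{\bone_C}{\bcY^{(n)}_t}=n^{-d(C)}\ip{\bv_C}{\bX_\nt}$, so Proposition \ref{Pro_Laplace} gives
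\[
 \EE\exp\bigl\{-st^{d(C)}\ip{\bv_C}{\bW}\bigr\}=\exp\Bigl\{-\int_0^t\ip{\bbeta}{\bw(y,s\bone_C)}\,\dd y\Bigr\},\qquad s,t>0.
\]
The left-hand side does not depend on the subsequence. By Lemma \ref{Lem_ODE}(ii), neither does $(\Psi_C)$. Hence $n^{d+1}\psi_C(n^{-d})$ has a finite limit, where $d=d(C)$. Since $\psi_C$ is non-decreasing, $s^{-1-1/d}\psi_C(s)$ has the same limit as $s\downarrow0$. Lemma \ref{Lem_Tauber} now yields (V) and (T).
\proofend

\section{Proofs of Theorem \ref{main_2} and Corollary \ref{Cor_Bessel}}\label{Sec_proof2}

\noindent\textbf{Proof of Theorem \ref{main_2}.}
Assume (b). We prove by induction on $d\geq1$ that
\begin{equation}\label{supQ}
 n^{-d}\max_{k\leq nT}\|\bQ_{k,d}\|\stoch0,\qquad T>0.
\end{equation}
Since $\bZ_\infty$ is integrable, for every $\delta>0$ we have
\[
 \PP\Bigl(\max_{k\leq nT}\|\bX_k^{[0]}\|>\delta n\Bigr)\leq nT\PP(\|\bZ_\infty\|>\delta n)\to0.
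\]
Together with \eqref{deco}, \eqref{Doob} and the induction hypothesis (which is empty for $d=1$), this gives $n^{-d}\max_{k\leq nT}\|\bX_k^{[<d]}\|\stoch0$.

For $L>0$, let $J'_k$ be the sum of the norms of those summands of $\bJ_{k,d}$ whose norm exceeds $L$. Then $\|\bJ_{k,d}\|\leq L(1+\|\bX^{[<d]}_{k-1}\|)+J'_k$. By Lemma \ref{Lem_mean} and the finiteness of the means, $\sup_nn^{-d}\sum_{k\leq nT}\EE(J'_k)\to0$ as $L\to\infty$. Hence $n^{-d}\max_{k\leq nT}\|\bJ_{k,d}\|\stoch0$.

Let $\sigma$ be the first $k$ with $\|\bX_k^{[d]}\|>Kn^d$. On the event $\{\sigma\geq k\}\in\cF_{k-1}$ the vector $\bM_{k,d}$ has at most $Kn^d$ summands. By (U), we may apply Lemma \ref{Lem_BK} conditionally on $\cF_{k-1}$, to each parent type and each coordinate. This gives
\[
 \sum_{k\leq nT}\PP\bigl(\sigma\geq k,\ \|(\bI_p-\bPi_d)\bM_{k,d}\|>\delta n^d\bigr)\to0,\qquad\delta>0.
\]
By \eqref{Qbound}, $n^{-d}\max_{k\leq\min(\sigma,nT)}\|\bQ_{k,d}\|\stoch0$. Using \eqref{deco} at time $\sigma$, we deduce
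\[
 \limsup_{n\to\infty}\PP(\sigma\leq nT)\leq\sup_n\PP\Bigl(c\max_{k\leq nT}\|\bY_k^{(n)}\|>K/2\Bigr),
\]
with $c$ independent of $K$. The right-hand side tends to $0$ as $K\to\infty$ by \eqref{Doob}. This proves \eqref{supQ}.

By \eqref{deco}, \eqref{supQ} and Step 2 of Section \ref{Sec_proof1}, each sequence $(\bcX^{(n,\ell)})_{n\in\NN}$ is tight. So the left-hand side of \eqref{conv_D} is tight in the product space, and \eqref{conv_fdd} identifies its limit. The processes $\bcX^{(\ell)}$ are non-vanishing by the argument at the end of Step 3 of Section \ref{Sec_proof1}. Thus \eqref{conv_D} and (a) hold.

\medskip

Conversely, assume (a), and let $\widetilde\bcX$ be the limit for $\ell=0$. Then $\bcX^{(n,0)}_t\distr\widetilde\bcX_t$ for all $t$ outside a countable set. Choose such a $t$ in $(0,1]$. As $n$ varies, $r\lfloor nt/r\rfloor$ runs through all positive multiples of $r$, and it is asymptotic to $nt$. So, by \eqref{residues}, $\widehat\bX_n$ converges in distribution to some $\bW$. It follows that $\widetilde\bcX_t\distre\sum_{d\geq1}t^d\bW^{[d]}$ for all $t$ outside a countable set. As $\widetilde\bcX$ is right-continuous and non-vanishing, $\bW$ is non-vanishing. Theorem \ref{main_1} gives (V) and (T).

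To prove (U), fix a type $i$ of level $d\geq1$. For each $\ell$, the processes $(\bI_p-\bPi_d)(\bcX^{(n,\ell)})^{[d]}$ converge weakly in $\DD(\RR_+,\RR^p)$, and the limit is zero by Lemma \ref{Lem_Q}. Hence \eqref{supQ} holds. If $\sigma$ now denotes the first $k$ with $\|\bQ_{k,d}\|>n^d$, then $\PP(\sigma\leq n+1)\to0$. Since $\PP(W_i>0)>0$, there is $\delta>0$ such that, for large $n$,
\[
 \PP(X_{k,i}>\delta n^d)\geq\delta,\qquad n/2\leq k\leq n.
\]
Let $\Beta_m,\Beta'_m$, $m\in\NN$, be independent copies of $\Beta:=(\bI_p-\bPi_d)\bxi_i^{[d]}$, and put
\[
 p_n:=\PP\Bigl(\max_{m\leq\lceil\delta n^d\rceil}\|\Beta_m-\Beta'_m\|>2n^d\Bigr).
\]
Given $\cF_k$, the vector $\bQ_{k+1,d}$ is a sum of independent terms, among which are $X_{k,i}$ copies of $\Beta$. Subtract a conditionally independent copy of this sum. For a sum of independent symmetric vectors, the probability that some term has norm above $x$ is at most twice the probability that the sum has (L\'evy's inequality; see Ledoux and Talagrand \cite[Proposition 2.3]{LedTal}). Therefore
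\[
 \PP\bigl(\|\bQ_{k+1,d}\|>n^d\,\big|\,\cF_k\bigr)\geq p_n/4\qquad\text{on }\{X_{k,i}>\delta n^d\}.
\]
It follows that, for large $n$,
\[
 \PP(\sigma\leq n+1)\geq\frac{p_n}4\sum_{n/2\leq k\leq n}\PP(\sigma>k,\ X_{k,i}>\delta n^d)
 \geq\frac{np_n}8\bigl(\delta-\PP(\sigma\leq n)\bigr).
\]
Thus $np_n\to0$. Since $\lceil\delta n^d\rceil\PP(\|\Beta_1-\Beta_1'\|>2n^d)\leq-\log(1-p_n)$, we obtain
\[
 \PP(\|\Beta\|>3n^d)\PP(\|\Beta\|\leq n^d)\leq\PP(\|\Beta_1-\Beta_1'\|>2n^d)=\oo(n^{-d-1}).
\]
By the monotonicity of the tail, this is (U).
\proofend

\bigskip

\noindent\textbf{Proof of Corollary \ref{Cor_Bessel}.}
Let $\bw^\circ$ solve \eqref{ODE} with $\Psi_C(s)=c_Cs^2$ at level $1$ and $\Psi_C=0$ at higher levels. By It\^o's formula,
\[
 \exp\Bigl\{-\ip{\bw^\circ(t-s,\btheta)}{\bcY^\circ_s}-\int_0^{t-s}\ip{\bbeta}{\bw^\circ(y,\btheta)}\,\dd y\Bigr\},\qquad s\in[0,t],
\]
is a local martingale, and it is bounded since $\bcY^\circ$ is non-negative. So $\bcY^\circ$ is the process \eqref{CBI} with all $\tau_C$ equal to $0$. In particular, the limits in the corollary are non-vanishing.

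Let $d(i)=d\geq1$. The norm of $\bxi_i^{[d]}$ has tail $\oo(x^{-1-1/d})$ if and only if this is true for both $\bPi_d\bxi_i^{[d]}$ and $(\bI_p-\bPi_d)\bxi_i^{[d]}$. By (L2) and Lemma \ref{Lem_matrix}(ii), $\bPi_d\bxi_i^{[d]}=\bzero$ unless $i$ lies in a critical class $C$. In that case its norm lies between two positive multiples of $\ip{\bv_C}{\bxi_i}$. Hence, under (V), condition \eqref{light} holds if and only if (U) holds and (T) holds with all $\tau_C=0$. Sufficiency now follows from Theorem \ref{main_2}.

Conversely, the stated convergence implies (T) and (U) by Theorem \ref{main_2}, and then $\bcX_t^{(0)}\distre\sum_\alpha\cY^\circ_{t,\alpha}\bu_{\alpha,0}$. Taking inner products with $\bv_C$ gives $\ip{\bone_C}{\bcY_t}\distre\ip{\bone_C}{\bcY_t^\circ}$ for all $C$ and $t$. By \eqref{CBI} and Lemma \ref{Lem_ODE}(ii), all $\tau_C$ are $0$.
\proofend

\vspace*{8mm}

\appendix

\noindent{\bf\Large Appendices}

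\section{The offspring mean matrix and first moments}

The facts in this appendix are consequences of the Perron--Frobenius theorem.

\begin{Lem}\label{Lem_matrix}
Let $d\geq1$, $\alpha=(C,h)\in\cI_d$ and $k\in\ZZ$.
\begin{itemize}
\item[\textup{(i)}] The limit $\bPi_d$ exists and is a projection commuting with $\bA_d$. Moreover, $\|\bA_d^m\|\leq c$ and $\|\bA_d^m(\bI_p-\bPi_d)\|\leq cq^m$ for $m\in\ZZ_+$.
\item[\textup{(ii)}] On the critical classes, $\bu_{\alpha,k}$ agrees with $r_C\bu_C|_{C_{h+k}}$. The inner product $\ip{\bv_{\gamma,k}}{\bu_{\alpha,k}}$ is $1$ for $\gamma=\alpha$ and $0$ for the other $\gamma\in\cI$, and
\[
 \bA_d^\top\bv_{\alpha,k}=\bv_{\alpha,k-1},\qquad\bA_d\bu_{\alpha,k}=\bu_{\alpha,k+1},\qquad
 \bPi_d=\sum_{\gamma\in\cI_d}\bu_{\gamma,k}\bv_{\gamma,k}^\top .
\]
\item[\textup{(iii)}] The vector $\sum_{\gamma\in\cI_d}\bu_{\gamma,k}$ does not depend on $k$ and is positive at every type of level $d$.
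\item[\textup{(iv)}] If $d=1$, then $\beta_\alpha>0$. If $d\geq2$, then $\kappa_{\alpha,\gamma}>0$ for some $\gamma\in\cI_{d-1}$.
\end{itemize}
\end{Lem}

\noindent\textbf{Proof.}
By (L2), all arrows from level $d$ into $C_{h+k}$ start in $C_{h+k-1}$. This gives $\bA_d^\top\bv_{\alpha,k}=\bv_{\alpha,k-1}$. The eigenvalues of modulus $1$ of $\bA_C$ are the $r_C$-th roots of unity, and they are simple. Hence $1$ is the only eigenvalue of modulus $1$ of $\bA_d^r$, and its algebraic multiplicity is $|\cI_d|$. The vectors $\bv_{\gamma,k}$, $\gamma\in\cI_d$, are linearly independent left eigenvectors for it, so it is semisimple. This proves (i), and shows that $\bPi_d$ has rank $|\cI_d|$ and that $\bv_{\gamma,k}^\top\bPi_d=\bv_{\gamma,k}^\top$ for $\gamma\in\cI_d$.

Again by (L2), the coordinates of $\bA_d\bx$ in a critical class depend only on those of $\bx$ in the same class. The block $\bA_C$ maps $\bu_C|_{C_h}$ to $\bu_C|_{C_{h+1}}$. This gives the first claim of (ii). It also shows that $\ip{\bv_C}{\bu_C|_{C_h}}$ does not depend on $h$ and so equals $1/r_C$, which gives the inner products. Thus the $\bu_{\gamma,k}$, $\gamma\in\cI_d$, form a basis of the range of $\bPi_d$, with coordinate functionals $\bv_{\gamma,k}$. The last two identities of (ii) follow by computing coordinates.

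The vector in (iii) is the image under $\bPi_d$ of the sum of $r_C\bu_C$ over the critical classes of level $d$. By (ii) it is fixed by $\bA_d$ and positive on these classes. So it is positive on all of level $d$ by (L1) and (L3).

For $d\geq2$, (iii) and (L2) give
\[
 \sum_{\gamma\in\cI_{d-1}}\kappa_{\alpha,\gamma}=r_C^{-1}\Bigl\langle\bv_C,\bA\sum_{\gamma\in\cI_{d-1}}\bu_{\gamma,0}\Bigr\rangle>0.
\]
For $d=1$, (H) and (L2) show that either $\bb|_C\ne\bzero$ or some type of level $0$ has an arrow into $C$. By (H) and (L1), $\bz=\sum_{m\geq0}\bA_0^m\bb^{[0]}$ is positive on level $0$. Hence $\beta_\alpha>0$.
\proofend

\begin{Lem}\label{Lem_mean}
For $k\in\ZZ_+$ we have $\|(\bA^k\bb)^{[0]}\|\leq cq^k$, and $\|(\bA^k\bb)^{[d]}\|\leq c(k+1)^{d-1}$ if $d\geq1$. Consequently, $\EE\|\bX_k^{[d]}\|\leq ck^d$ for $k\in\NN$ and $d\geq0$.
\end{Lem}

\noindent\textbf{Proof.}
The first bound holds because the spectral radius of $\bA_0$ is less than $1$. The second follows by induction on $d$ from Lemma \ref{Lem_matrix}(i) and
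\[
 (\bA^k\bb)^{[d]}=\bA_d^k\bb^{[d]}+\sum_{m=0}^{k-1}\bA_d^{k-1-m}\bigl(\bA(\bA^m\bb)^{[<d]}\bigr)^{[d]}.
\]
For the last bound, use $\EE(\bX_k)=\sum_{m=0}^{k-1}\bA^m\bb$.
\proofend

\section{The limiting differential equation}

Recall that $\bone_C$ is the indicator vector of the indices $(C,h)$ in $\cI$.

\begin{Lem}\label{Lem_ODE}
Let $\bw$ and $\widetilde\bw$ solve \eqref{ODE} for admissible families $(\Psi_C)$ and $(\widetilde\Psi_C)$.
\begin{itemize}
\item[\textup{(i)}] If $\btheta\in\RR_+^\cI\setminus\{\bzero\}$, then $\ip{\bbeta}{\bw(t,\btheta)}>0$ for all $t>0$.
\item[\textup{(ii)}] If $\ip{\bbeta}{\bw(t,s\bone_C)}=\ip{\bbeta}{\widetilde\bw(t,s\bone_C)}$ for all $s,t>0$ and all critical classes $C$, then the two families coincide.
\end{itemize}
\end{Lem}

\noindent\textbf{Proof.}
Let $\Delta$ be the difference of two solutions, one for each family. If $\gamma=(C,h)$ and $\Psi_C=\widetilde\Psi_C$, then $\Delta_\gamma'=\sum_\alpha\kappa_{\alpha,\gamma}\Delta_\alpha-g\Delta_\gamma$ with a locally bounded measurable function $g$. Hence
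\begin{equation}\label{varconst}
 \Delta_\gamma(t)=\ee^{-\int_0^tg}\Delta_\gamma(0)+\int_0^t\ee^{-\int_y^tg}\sum_{\alpha\in\cI}\kappa_{\alpha,\gamma}\Delta_\alpha(y)\,\dd y .
\end{equation}

(i) Compare $\bw(\cdot,\btheta)$ with the zero solution for the same family. By \eqref{varconst}, $w_\alpha$ is positive if $\theta_\alpha>0$, and positivity on $(0,\infty)$ passes from $w_\alpha$ to $w_\gamma$ if $\kappa_{\alpha,\gamma}>0$. By Lemma \ref{Lem_matrix}(iv) it reaches an index in $\cI_1$, where $\bbeta$ is positive.

(ii) Suppose that the families differ, and choose $C$ of the smallest level $d$ with $\Psi_C\ne\widetilde\Psi_C$. Say $\Psi_C(s)<\widetilde\Psi_C(s)$, and put $\Delta:=\bw(\cdot,s\bone_C)-\widetilde\bw(\cdot,s\bone_C)$. At indices of level at least $d$ that do not belong to $C$, both solutions vanish. For $\alpha=(C,h)$ we have $\Delta_\alpha(0)=0$ and $\Delta_\alpha'(0)>0$, so these coordinates are positive on some interval $(0,t_0]$. Below level $d$ the families agree and \eqref{varconst} applies. By downward induction and Lemma \ref{Lem_matrix}(iv), at each of the levels $d,d-1,\ldots,1$ all coordinates of $\Delta$ are non-negative on $(0,t_0]$, and at least one is positive there. Thus $\ip{\bbeta}{\Delta(t_0)}>0$, a contradiction.
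\proofend

\section{Tail estimates}

The first lemma is a form of a classical Tauberian theorem; compare Bingham et al.\ \cite[Theorem 8.1.6]{BGT}.

\begin{Lem}\label{Lem_Tauber}
Let $C$ be a critical class of level $d$. Then $s^{-1-1/d}\psi_C(s)$ has a finite limit as $s\downarrow0$ if and only if $C$ satisfies the requirement in \textup{(V)} when $d=1$, or in \textup{(T)} when $d\geq2$. The limit is then $c_C$.
\end{Lem}

\noindent\textbf{Proof.}
Let $\zeta_i:=\ip{\bv_C}{\bxi_i}$, $F(x):=\sum_{i\in C}u_{C,i}\PP(\zeta_i>x)$, and
\[
 g(s):=\sum_{i\in C}u_{C,i}\EE(\ee^{-s\zeta_i}-1+s\zeta_i)=\int_0^\infty(1-\ee^{-y})F(y/s)\,\dd y.
\]
Expanding the logarithm gives $\psi_C(s)=g(s)+\OO(s^2)$ as $s\downarrow0$.

Let $d=1$. If all $\EE(\zeta_i^2)$, $i\in C$, are finite, then $s^{-2}R_i(s\bv_C)\to\frac12\var(\zeta_i)$. Otherwise $s^{-2}g(s)\to\infty$ by Fatou's lemma.

Let $d\geq2$ and $\nu:=1/d$, so that the term $\OO(s^2)$ is negligible. If $x^{1+\nu}F(x)\to\tau_C$, then dominated convergence gives
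\[
 s^{-1-\nu}g(s)\to\tau_C\int_0^\infty(1-\ee^{-y})y^{-1-\nu}\,\dd y=\tau_C\Gamma(1-\nu)/\nu=c_C.
\]
Conversely, let $s^{-1-\nu}g(s)\to L<\infty$. If $L=0$, then $x^{1+\nu}F(x)\to0$, since $F(x)\leq\ee\,g(1/x)$. Let $L>0$. The function $s^{-2}g(s)$ is the Laplace transform of the monotone function $x\mapsto\int_x^\infty F(y)\,\dd y$. Karamata's Tauberian theorem and the monotone density theorem \cite[Section 1.7]{BGT} give first $\int_x^\infty F(y)\,\dd y\sim Lx^{-\nu}/\Gamma(1-\nu)$, and then $F(x)\sim L\nu x^{-1-\nu}/\Gamma(1-\nu)$.
\proofend

\medskip

The second lemma is a rate in the weak law of large numbers of the kind due to Baum and Katz \cite{BauKat}. We include the short proof of the version we use.

\begin{Lem}\label{Lem_BK}
Let $d\in\NN$, and let $\eta,\eta_1,\eta_2,\ldots$ be i.i.d.\ real random variables with mean $0$ and $x^{1+1/d}\PP(|\eta|>x)\to0$ as $x\to\infty$. Then, for all $K,\delta>0$,
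\[
 \max_{m\leq Kn^d}\PP(|\eta_1+\dots+\eta_m|>\delta n^d)=\oo(1/n).
\]
\end{Lem}

\noindent\textbf{Proof.}
Put $x:=n^d$. Let $\bar\eta:=\eta$ if $|\eta|\leq x$, and $\bar\eta:=0$ otherwise. Then $\EE(\bar\eta)\to0$, so $m|\EE(\bar\eta)|\leq\delta x/2$ for all $m\leq Kx$ when $n$ is large. Integrating the tail gives $\EE(\bar\eta^4)=\oo(x^3/n)$ and $\EE(\bar\eta^2)=\OO(xn^{-1}\log n)$. By Markov's inequality for the fourth power of the centred truncated sum, the probability in question is at most
\[
 Kx\PP(|\eta|>x)+cx^{-4}\bigl(x\EE(\bar\eta^4)+x^2(\EE(\bar\eta^2))^2\bigr)=\oo(1/n)+\OO(n^{-2}\log^2n).
\]
This proves the lemma.
\proofend

\end{document}
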